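\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CL}{C_{\mathrm{L}}}
\newcommand{\code}{\mathcal{C}}

\begin{document}

\title{Short Proofs of Non-asymptotic Random Channel Coding Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the non-asymptotic coding theorem of Yang and Meng for the Gallager parity check ensemble on an arbitrary binary input memoryless channel. The proof conditions on a competing codeword instead of the transmitted one. Under this conditioning the channel input is uniformly distributed, so one symmetry argument and the mean size of the code suffice. The resulting bound is slightly stronger than the original, since the factor $1/(1-2^{-n})$ disappears. It then has the same form as the bound for random codes of a fixed type, and a single tail estimate gives the computable bounds for both ensembles. The second order rates follow directly.
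\end{abstract}

\begin{IEEEkeywords}
Finite block length, Gallager parity check ensemble, jar decoding, random linear codes, type, Berry--Esseen inequality.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

Non-asymptotic coding theorems relate rate and error probability at a given block length. Many are known for codebooks with independent codewords, from Shannon's threshold bound \cite{Shannon} to the bounds of Polyanskiy, Poor and Verd\'u \cite{PPV}. Their proofs use the fact that a codeword which was not sent is independent of the channel output.

This fact fails for the Gallager parity check ensemble \cite{GallagerLDPC}, in which the code is the null space of a uniformly random binary matrix. There are two classical remedies. One is to assume a symmetric channel, so that the zero word may be taken as the input. The other is to shift the code by a random vector \cite[Sec.~6.2]{GallagerBook}, \cite{LiuEffros}, which changes the ensemble. Yang and Meng \cite{YM} stated a bound that needs neither. Their decoder forms a set $J(Y^n)$ of likely inputs, called the jar, and outputs any codeword in it. As in Feinstein's threshold decoding \cite{Feinstein}, the analysis starts from
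\begin{equation}
\label{eq:split}
P_e\le \Pr\{X^n\notin J(Y^n)\}+\Pr\{\text{another codeword lies in }J(Y^n)\}.
\end{equation}
They treat the second term by bounding the size of the jar and considering the law of the code given the transmitted word. That law is delicate, because the size of the code is random and a given codeword is more likely to be sent when the code is small. They treat the first term by a separate computation with ranks, followed by a sharp tail estimate. (See also their later paper \cite{YMjournal}. All statements and numbers quoted here refer to \cite{YM}.)

In this paper the conditioning is reversed. We fix a word $z^n$ and suppose that it is a codeword which was not sent. The transmitted word is then uniform over the nonzero words other than $z^n$, and this one observation controls both terms of \eqref{eq:split}. We recover all four coding theorems of \cite{YM} with their constants, the two for linear codes in a slightly stronger form. No result of \cite{YM} is used. The only non-elementary tool is the Berry--Esseen inequality, whose constant appears in the statements of the computable bounds.

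Sections \ref{sec:gal} and \ref{sec:type} state the results for the two ensembles, numbered as in \cite{YM}. Sections \ref{sec:p1}--\ref{sec:p3} contain the proofs, with the tail estimate placed in the Appendix. Section \ref{sec:comp} compares the argument with earlier ones and gives the sources of its ingredients, and Section \ref{sec:concl} concludes.

\section{Coding Theorems for the Gallager Parity Check Ensemble}
\label{sec:gal}
\setcounter{equation}{0}

Let $p(y|x)$, $x\in\{0,1\}$, be the transition densities of a binary input memoryless channel (BIMC) with respect to some measure $dy$. The output alphabet is arbitrary. Let $(X,Y)$ be a uniform input and its output, and put $\CL=\ln2-H(X|Y)$. All rates are in nats.

Fix $1\le k\le n$ and write $R=\frac kn\ln2$. Let $\mathbf H$ be a uniformly random $(n-k)\times n$ binary matrix, and let $\code$ be its null space. As in \cite{YM}, the zero message is not sent, so the transmitted word $X^n$ is uniform on $\code\setminus\{0^n\}$ given $\mathbf H$. The channel output is $Y^n$. For a real number $\delta$, set $\gamma=e^{n(H(X|Y)+\delta)}$ and define the jar
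\begin{equation}
\label{eq:jar}
J(y^n)=\Big\{z^n:\ \sum_{x^n\in\{0,1\}^n}p(y^n|x^n)\le\gamma\,p(y^n|z^n)\Big\}.
\end{equation}
Thus the jar consists of the words whose posterior probability under the uniform prior is at least $1/\gamma$. The decoder outputs an arbitrary element of $\code\cap J(Y^n)$, and fails if there is none. We allow it to output $0^n$; forbidding this does not affect the proof. Let $P_e$ be the word error probability, averaged over the code, the message and the channel. Finally, with $(\tilde X_i,\tilde Y_i)$ independent copies of $(X,Y)$, let
\[
P_\delta=\Pr\{\tilde X^n\notin J(\tilde Y^n)\}
=\Pr\Big\{-\frac1n\sum_{i=1}^n\ln p(\tilde X_i|\tilde Y_i)>H(X|Y)+\delta\Big\}.
\]

\begin{theorem}
\label{th1}
For every BIMC, every $1\le k\le n$ and every real $\delta$,
\begin{equation}
\label{eq:th1}
P_e\le P_\delta+e^{-n(\CL-\delta-R)}.
\end{equation}
\end{theorem}

\begin{remark}
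Theorem 1 of \cite{YM} is this bound for $\delta>0$, with $P_\delta/(1-2^{-n})$ in place of $P_\delta$.
\end{remark}

The computable form of \eqref{eq:th1} needs some notation, which we set up for both ensembles at once. Let $V_1,\dots,V_n$ be independent random variables with mean zero, each bounded below and with $\E e^{V_i}<\infty$. Put $S=\sum_iV_i$ and
\[
\Lambda(\lambda)=\frac1n\ln\E e^{\lambda S},\qquad
\lambda^*=\sup\{\lambda:\Lambda(\lambda)<\infty\}\ge1,\qquad
r(\delta)=\sup_{\lambda\ge0}\,[\lambda\delta-\Lambda(\lambda)].
\]
Let $\Delta^*=\lim_{\lambda\uparrow\lambda^*}\Lambda'(\lambda)$. For $0\le\lambda<\lambda^*$, let $\Pr_\lambda$ and $\E_\lambda$ refer to the tilted law, with density $e^{\lambda S-n\Lambda(\lambda)}$. The $V_i$ remain independent under it. Define
\[
\sigma_\lambda^2=\frac1n\sum_{i}\E_\lambda|V_i-\E_\lambda V_i|^2,\qquad
M_\lambda=\frac1n\sum_{i}\E_\lambda|V_i-\E_\lambda V_i|^3,\qquad
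B_\lambda=\frac{CM_\lambda}{\sqrt n\,\sigma_\lambda^3},
\]
where $C$ is the Berry--Esseen constant of Lemma \ref{lem:be}, and we assume $\sigma_0>0$. These moments are finite by the conditions on the $V_i$. With $\phi$ the standard normal density and $Q(u)=\int_u^\infty\phi$, set
\begin{equation}
\label{eq:xi}
\bar\xi=2B_\lambda+e^{a^2/2}\,[Q(a)-Q(a+\rho)],\qquad
a=\sqrt n\,\lambda\sigma_\lambda,\qquad
Q(\rho)=\min\{B_\lambda,\tfrac12\}.
\end{equation}

For the parity check ensemble we take
\begin{equation}
\label{eq:V1}
V_i=-\ln p(\tilde X_i|\tilde Y_i)-H(X|Y).
\end{equation}
The conditions hold because $V_i\ge-\ln2$ and $\E[1/p(X|Y)]\le2$. With this choice $P_\delta=\Pr\{S>n\delta\}$, and $r$, $\sigma_\lambda$, $M_\lambda$, $\bar\xi$ are the quantities denoted by $r_{X|Y}$, $\sigma_H$, $M_H$, $\bar\xi_H$ in \cite{YM}.

\begin{theorem}
\label{th2}
For every BIMC with $\sigma_0>0$ and every $1\le k\le n$:
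\begin{enumerate}
\item If $0<\delta<\Delta^*$, $\lambda=r'(\delta)$ and
\begin{equation}
\label{eq:rate1}
R\le\CL-\delta-r(\delta)+\frac{\ln(\lambda\bar\xi)}{n},
\end{equation}
then $P_e\le(1+\lambda)\,\bar\xi\,e^{-nr(\delta)}$.
\item If $c$ is real, $\delta=c/\sqrt n$ and
\begin{equation}
\label{eq:rate2}
R\le\CL-\frac c{\sqrt n}-\frac{\ln n}{2n}
-\frac1n\Big(\frac{c^2}{2\sigma_0^2}+\ln(\sqrt{2\pi}\,\sigma_0)\Big),
\end{equation}
then
\[
P_e\le Q\Big(\frac c{\sigma_0}\Big)+\frac1{\sqrt n}\Big(\frac{CM_0}{\sigma_0^3}+\frac{\phi(c/\sigma_0)}{\sigma_0}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 2 of \cite{YM} has $1/(1-2^{-n})$ in place of the $1$ in part 1), and as a factor of $Q(c/\sigma_0)$ in part 2). It also assumes $\lambda^*>0$ and $M_0<\infty$, which are automatic. The parameter $\rho$ is defined there by $Q(\rho)=B_\lambda$, and the derivation presumes $\rho\ge0$. In that range the definition agrees with \eqref{eq:xi}. A negative $\rho$ cannot be allowed, as shown in Section \ref{sec:comp}.
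\end{remark}

\begin{corollary}
\label{cor1}
Let $\sigma_0>0$, and let $\epsilon_n>0$ satisfy $\sup_n\epsilon_n<1$ and $\ln(1/\epsilon_n)=o(n)$. Put $\delta_n=\sigma_0Q^{-1}(\epsilon_n)/\sqrt n$. For all large $n$ one can choose $k$ and $\delta$ so that $P_e\le\epsilon_n$ and
\begin{equation}
\label{eq:cor}
R\ge\CL-\delta_n-o\big(|\delta_n|+n^{-1/2}\big).
\end{equation}
\end{corollary}

\begin{remark}
This covers the two regimes treated in \cite{YM}, constant and sub-exponentially vanishing $\epsilon_n$. In both, the remainder is $o(|\delta_n|)$, except at $\epsilon_n=1/2$. There $\delta_n=0$, and the remainder in \cite{YM} must likewise be read as $o(n^{-1/2})$.
\end{remark}

\section{Coding Theorems for the Shannon Ensemble with a Fixed Codeword Type}
\label{sec:type}
\setcounter{equation}{0}

Now let the input alphabet $\mathcal X$ be any finite set. Let $t$ be a type of length $n$ and $\mathcal T$ its type class. Put
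\[
q_t(y)=\sum_xt(x)p(y|x),\qquad
D(x)=\int p(y|x)\ln\frac{p(y|x)}{q_t(y)}\,dy,\qquad
I_t=\sum_xt(x)D(x),
\]
with sums over the support of $t$, and write $q_t(y^n)=\prod_iq_t(y_i)$. The code consists of $2^k$ independent uniform elements of $\mathcal T$, and again $R=\frac kn\ln2$. The decoder outputs any message whose codeword lies in
\begin{equation}
\label{eq:jar2}
J(y^n)=\big\{z^n\in\mathcal T:\ q_t(y^n)<e^{-n(I_t-\delta)}p(y^n|z^n)\big\}.
\end{equation}
Fix $x^n\in\mathcal T$, let $\tilde Y^n$ be the output for this input, and in this section take
\begin{equation}
\label{eq:V2}
V_i=D(x_i)-\ln\frac{p(\tilde Y_i|x_i)}{q_t(\tilde Y_i)}.
\end{equation}
Since $p(y|x)\le q_t(y)/t(x)$, we have $V_i\ge\ln t(x_i)$ and $\E e^{V_i}\le e^{D(x_i)}\le1/t(x_i)$. The notation of Section \ref{sec:gal} therefore applies. The probability $P_{t,\delta}=\Pr\{x^n\notin J(\tilde Y^n)\}=\Pr\{S\ge n\delta\}$ does not depend on the choice of $x^n\in\mathcal T$. Let
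\[
K_t=I_t-H(t)+\frac1n\ln|\mathcal T|.
\]

\begin{theorem}
\label{th3}
For every type $t$, every $k\ge1$ and every real $\delta$, this ensemble satisfies
\[
P_e\le P_{t,\delta}+e^{-n(K_t-\delta-R)}.
\]
\end{theorem}

\begin{theorem}
\label{th4}
If $\sigma_0>0$, both parts of Theorem \ref{th2} hold for this ensemble, with $K_t$ in place of $\CL$ and the $V_i$ given by \eqref{eq:V2}.
\end{theorem}

\begin{corollary}
\label{cor2}
Let the types $t=t_n$ converge to a distribution $p_*$ and have the same support as $p_*$. Suppose that $\sigma_0^2=\sum_xt(x)\operatorname{Var}[\ln\frac{p(Y|x)}{q_t(Y)}\mid X=x]$ is positive at $t=p_*$. Then Corollary \ref{cor1} holds for this ensemble, with $I_t$ in place of $\CL$.
\end{corollary}

\section{Proof of Theorem \ref{th1}}
\label{sec:p1}
\setcounter{equation}{0}

Write $N=2^n$. The second term of \eqref{eq:th1} equals $2^k\gamma/N$. If this is at least $1$ there is nothing to prove, and if $\gamma<1$ then $P_\delta=1$. So assume $1\le\gamma<N/2^k\le N/2$. In particular $N>2$.

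Call $z^n$ a \emph{rival} if $z^n\in\code$ and $z^n\ne X^n$. For any invertible binary matrix $A$, the code $A\code$ is the null space of the uniformly random matrix $\mathbf HA^{-1}$. Hence $(A\code,AX^n)$ has the same law as $(\code,X^n)$. The matrices that fix $z^n$ preserve the event that $z^n$ is a rival. They also carry any word outside $\{0^n,z^n\}$, the span of $z^n$, to any other such word. Therefore
\begin{equation}
\label{eq:key}
\text{given that $z^n$ is a rival, $X^n$ is uniform on the words outside $\{0^n,z^n\}$.}
\end{equation}

The word $0^n$ is always a rival, so $X^n$ is uniform on the nonzero words. This gives the first term of \eqref{eq:split}:
\begin{equation}
\label{eq:miss}
P_\delta\ge\Big(1-\frac1N\Big)\Pr\{X^n\notin J(Y^n)\}\ge\Pr\{X^n\notin J(Y^n)\}-\frac1N.
\end{equation}

For the second term, \eqref{eq:key} shows that the density of $Y^n$, given that $z^n$ is a rival, is at most $\frac1{N-2}\sum_{x^n\ne z^n}p(y^n|x^n)$. By \eqref{eq:jar}, this is at most $\frac{\gamma-1}{N-2}\,p(y^n|z^n)$ whenever $z^n\in J(y^n)$. Integrating over these $y^n$,
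\begin{equation}
\label{eq:rival}
\Pr\{z^n\in J(Y^n)\mid z^n\text{ is a rival}\}\le\frac{\gamma-1}{N-2}\le\frac12.
\end{equation}
Each nonzero word lies in $\code$ with probability $2^k/N$, so the mean number of rivals is $\E|\code|-1=(N-1)2^k/N$. By the union bound and \eqref{eq:rival}, some rival lies in the jar with probability at most
\[
\frac{2^k}N(N-1)\frac{\gamma-1}{N-2}
=\frac{2^k}N\Big(\gamma-1+\frac{\gamma-1}{N-2}\Big)
\le\frac{2^k}N\Big(\gamma-\frac12\Big)
\le\frac{2^k\gamma}N-\frac1N.
\]
Adding this to the bound $P_\delta+1/N$ from \eqref{eq:miss} proves the theorem. \hfill$\square$

\section{Proof of Theorem \ref{th2}}
\label{sec:p2}
\setcounter{equation}{0}

Condition \eqref{eq:rate1} says that $e^{-n(\CL-\delta-R)}\le\lambda\bar\xi e^{-nr(\delta)}$, and Lemma \ref{lem:tail} gives $P_\delta\le\bar\xi e^{-nr(\delta)}$. Condition \eqref{eq:rate2} says that $e^{-n(\CL-\delta-R)}\le\phi(c/\sigma_0)/(\sigma_0\sqrt n)$, and Lemma \ref{lem:be} gives $P_\delta\le Q(c/\sigma_0)+B_0$. In each case, substitute the two bounds into Theorem \ref{th1}. \hfill$\square$

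\section{Proof of Corollary \ref{cor1}}
\label{sec:pc}
\setcounter{equation}{0}

Since $Q^{-1}(\epsilon)^2\sim2\ln(1/\epsilon)$ as $\epsilon\downarrow0$, we have $\delta_n\to0$ and $\ln(1/\epsilon_n)=O(1+n\delta_n^2)$. Write $s_n=|\delta_n|+n^{-1/2}$. It suffices to obtain \eqref{eq:cor} with remainder $2\eta s_n$, for each fixed $\eta>0$ and along each subsequence on which $\epsilon_n$ converges.

Take $\delta=\delta_n+\eta s_n$. We claim that $P_\delta\le(1-\theta)\epsilon_n$ for some $\theta>0$ and all large $n$. If $\lim\epsilon_n>0$, this follows from Lemma \ref{lem:be}, which gives
\[
P_\delta\le Q\big(Q^{-1}(\epsilon_n)+\eta/\sigma_0\big)+O(n^{-1/2}).
\]
If $\lim\epsilon_n=0$, use $\Lambda(\lambda)=\sigma_0^2\lambda^2/2+O(\lambda^3)$ and Markov's inequality for $e^{\lambda S}$ at $\lambda=\delta/\sigma_0^2$:
\[
P_\delta\le e^{-(1+o(1))n\delta^2/(2\sigma_0^2)}\le\epsilon_n^{(1+\eta)^2+o(1)}\le\epsilon_n/2.
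\]

Now let $k$ be the largest integer with $e^{-n(\CL-\delta-R)}\le\theta\epsilon_n$. Then $R=\CL-\delta-O(s_n^2)$, which is at least $\CL-\delta_n-2\eta s_n$ for large $n$. As $\sigma_0>0$ forces $0<\CL<\ln2$, we also have $1\le k\le n$ for large $n$. Theorem \ref{th1} gives $P_e\le\epsilon_n$. \hfill$\square$

\section{Proofs of Theorems \ref{th3} and \ref{th4} and Corollary \ref{cor2}}
\label{sec:p3}
\setcounter{equation}{0}

The codeword of a message that was not sent is independent of $Y^n$. Every word of $\mathcal T$ has probability $e^{-nH(t)}$ under the product law $t^n$. Hence, for $z^n\in J(y^n)$, the density of $Y^n$ satisfies
\[
\frac1{|\mathcal T|}\sum_{x^n\in\mathcal T}p(y^n|x^n)
\le\frac{e^{nH(t)}}{|\mathcal T|}\,q_t(y^n)
\le e^{-n(K_t-\delta)}p(y^n|z^n).
\]
Integrating as in \eqref{eq:rival}, each of the $2^k-1$ other messages has its codeword in the jar with probability at most $e^{-n(K_t-\delta)}$. The transmitted codeword misses the jar with probability $P_{t,\delta}$. This proves Theorem \ref{th3}.

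Section \ref{sec:p2} used only Theorem \ref{th1} and upper bounds on $\Pr\{S\ge n\delta\}$. With Theorem \ref{th3} in place of Theorem \ref{th1}, it proves Theorem \ref{th4}.

Section \ref{sec:pc} proves Corollary \ref{cor2} in the same way, because its estimates are uniform along $t_n$. Indeed, $\E e^{|V_i|}\le2/t_n(x_i)$ is bounded, which bounds $M_0$ and the constant in the term $O(\lambda^3)$. Also $q_{t_n}/q_{p_*}\to1$ uniformly, so $\sigma_0$ and $I_t$ tend to their positive values at $p_*$. Finally, $K_t=I_t-O(n^{-1}\ln n)$ by the standard estimate $(n+1)^{-|\mathcal X|}e^{nH(t)}\le|\mathcal T|\le e^{nH(t)}$ \cite[Ch.~11]{CT}. \hfill$\square$

\section{Comparison with Existing Proofs}
\label{sec:comp}
\setcounter{equation}{0}

\subsection{The Coding Argument}

The only earlier proof we know for the unshifted parity check ensemble on asymmetric channels is that of \cite{YM}. It has three ingredients: a bound on the size of the jar, a formula for $\Pr\{z^n\in\code\mid X^n=x^n\}$, and a sum over parity check matrices weighted by rank, which shows that $X^n$ is uniform. Section \ref{sec:p1} needs none of them. The last is the case $z^n=0^n$ of \eqref{eq:key}.

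Two points that need further argument in \cite{YM} also disappear. First, its equation (4.1) gives the value $2^{k-n}$ to the conditional probability above, for all $z^n\ne x^n$. By symmetry, the true value is $1$ for $z^n=0^n$ and $(\E|\code|-2)/(2^n-2)$ otherwise. So (4.1) holds only as an inequality, and only for nonzero words. Second, Theorem 1 of \cite{YM} puts the factor $1/(1-2^{-n})$ on the Berry--Esseen term as well as on the Gaussian term, whereas part 2) of its Theorem 2 omits the former. Theorem \ref{th1} has no such factor.

The tools of Section \ref{sec:p1} are familiar. Invariance under a change of basis appears in the rank computation of \cite{YM}. The two-transitivity of the general linear group is used, for example, by Wang and Duursma \cite{WD} for random polar kernels. Averaging over codes that cover all nonzero words equally is standard \cite{Loeliger}. The integration in \eqref{eq:rival} is the change of measure of \cite{Shannon,PPV}, and the proof of Theorem \ref{th3} is that classical argument applied to a type class. What we add is the conditioning \eqref{eq:key}, which makes this change of measure available without a random shift, and the cancellation of the two terms $1/N$.

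\subsection{The Tail Estimate}

Tilting followed by a normal approximation is due to Cram\'er \cite{Cramer} and to Bahadur and Ranga Rao \cite{BR}. Explicit versions appear in \cite{Chen,FGL,Nakiboglu} and \cite[Lemma 47]{PPV}, and the constant $\bar\xi$ is that of Yang and Meng \cite{YM,YMnep}. The Appendix is a shortened form of their computation, not a new method. Convexity replaces their case analysis at $\lambda^*$, one interval estimate replaces two integrations by parts, and one lemma serves both ensembles. Their matching lower bounds are not needed for the coding theorems and are omitted. Corollary \ref{cor1} needs no sharp tail estimate at all: for vanishing $\epsilon_n$ a Chernoff bound is enough, in the spirit of \cite{AW}.

It remains to explain the truncation $\rho\ge0$ in \eqref{eq:xi}. Fix $\lambda>0$, put $\beta=(4C/3)^2<1$, and consider the erasure channel with erasure probability $\beta2^{-\lambda}/n$. Take $k=1$ and $\delta=\Lambda'(\lambda)$. As $n\to\infty$,
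\[
B_\lambda\to\tfrac34,\qquad a\to\lambda\sqrt\beta\ln2,\qquad \gamma\to2^\beta<2,\qquad \delta+r(\delta)=O(1/n).
\]
A single erasure then empties the jar, so $\liminf P_e\ge1-\exp(-\beta2^{-\lambda})$. If $\rho$ were the negative root of $Q(\rho)=B_\lambda$, the limit of $\bar\xi$ would decrease continuously from $5/4$ to $-\infty$ as $\lambda$ runs through $(0,\infty)$. For $\lambda$ just below the zero of this limit and $n$ large, \eqref{eq:rate1} would hold while the asserted error bound failed, with or without the factor $1/(1-2^{-n})$.

\section{Conclusion}
\label{sec:concl}

Given a competing codeword, the transmitted word of the Gallager ensemble is uniform over the remaining nonzero words. This fact and the mean size of the code prove the non-asymptotic coding theorem for every binary input memoryless channel. The bound has the same form as the one for independent codewords, so the computable bounds and second order rates for the two ensembles have a common proof.

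\appendices
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
\section{A Non-asymptotic Tail Bound}
\setcounter{equation}{0}

We quote the Berry--Esseen inequality in the following form.

\begin{lemma}[Berry--Esseen]
\label{lem:be}
Let $W=\sum_iU_i$ be a finite sum of independent random variables with mean zero, and suppose that $\E W^2=1$. For every real $u$, both $\Pr\{W>u\}$ and $\Pr\{W\ge u\}$ differ from $Q(u)$ by at most $C\sum_i\E|U_i|^3$.
\end{lemma}

One may take $C=0.56$ in general \cite{Shevtsova}, and $C=0.4784$ for identically distributed summands \cite{KS}, as in \eqref{eq:V1}. Any smaller valid constant may be used throughout.

\begin{lemma}
\label{lem:tail}
Let the $V_i$ be independent, with mean zero, bounded below, with $\E e^{V_i}<\infty$ and $\sigma_0>0$. If $0<\delta<\Delta^*$ and $\lambda=r'(\delta)$, then
\[
\Pr\{S\ge n\delta\}\le\bar\xi\,e^{-nr(\delta)}.
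\]
\end{lemma}

\begin{IEEEproof}
On $(0,\lambda^*)$ we have $\Lambda'(\lambda)=\E_\lambda S/n$ and $\Lambda''(\lambda)=\sigma_\lambda^2>0$, and $\Lambda'(0+)=0$. So $\delta=\Lambda'(\lambda)$ for exactly one $\lambda\in(0,\lambda^*)$. By H\"older's inequality, $\Lambda$ is convex as a map from $[0,\infty)$ to $[0,\infty]$. Hence this $\lambda$ attains the supremum, and $r(\delta)=\lambda\delta-\Lambda(\lambda)$. Differentiating gives $r'(\delta)=\lambda$.

Under $\Pr_\lambda$, the sum $W=(S-n\delta)/(\sqrt n\,\sigma_\lambda)$ has mean $0$ and variance $1$. Undoing the tilt and writing $e^{-aW}=\int_W^\infty ae^{-au}\,du$,
\begin{equation}
\label{eq:tilt}
e^{nr(\delta)}\Pr\{S\ge n\delta\}
=\E_\lambda\big[e^{-aW}\mathbf 1\{W\ge0\}\big]
=\int_0^\infty ae^{-au}\,{\Pr}_\lambda\{0\le W\le u\}\,du.
\end{equation}
Lemma \ref{lem:be} gives $\Pr_\lambda\{W\ge0\}\le\frac12+B_\lambda$ and $\Pr_\lambda\{W>u\}\ge Q(\min\{u,\rho\})-B_\lambda$. (For $u>\rho$ the latter is trivial, since $Q(\rho)\le B_\lambda$.) Subtracting,
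\[
{\Pr}_\lambda\{0\le W\le u\}\le2B_\lambda+\int_0^{\min\{u,\rho\}}\phi(v)\,dv.
\]
Insert this in \eqref{eq:tilt} and integrate over $u$ first. The result is
\[
2B_\lambda+\int_0^\rho e^{-av}\phi(v)\,dv=\bar\xi,
\]
because $e^{-av}\phi(v)=e^{a^2/2}\phi(v+a)$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inform. Control}, vol.~1, pp.~6--25, 1957.

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{GallagerLDPC} R.~G. Gallager, \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.

\bibitem{GallagerBook} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.

\bibitem{LiuEffros} Y.~Liu and M.~Effros, ``Finite-blocklength and error-exponent analyses for LDPC codes in point-to-point and multiple access communication,'' arXiv:2005.06428, 2020.

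\bibitem{YM} E.-H. Yang and J.~Meng, ``New non-asymptotic random channel coding theorems,'' arXiv:1303.0572, 2013.

\bibitem{Feinstein} A.~Feinstein, ``A new basic theorem of information theory,'' \emph{IRE Trans. Inf. Theory}, vol.~4, no.~4, pp.~2--22, 1954.

\bibitem{YMjournal} E.-H. Yang and J.~Meng, ``New nonasymptotic channel coding theorems for structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9, 2015.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\bibitem{WD} H.-P. Wang and I.~Duursma, ``Polar codes' simplicity, random codes' durability,'' arXiv:1912.08995, 2019.

\bibitem{Loeliger} H.-A. Loeliger, ``Averaging bounds for lattices and linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~6, pp.~1767--1773, 1997.

\bibitem{Cramer} H.~Cram\'er, ``Sur un nouveau th\'eor\`eme-limite de la th\'eorie des probabilit\'es,'' \emph{Actualit\'es Sci. Indust.}, no.~736, pp.~5--23, 1938.

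\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,'' \emph{Ann. Math. Statist.}, vol.~31, pp.~1015--1027, 1960.

\bibitem{Chen} X.~Chen, ``New probabilistic inequalities from monotone likelihood ratio property,'' arXiv:1010.3682, 2010.

\bibitem{FGL} X.~Fan, I.~Grama, and Q.~Liu, ``Sharp large deviation results for sums of independent random variables,'' arXiv:1206.2592, 2012.

\bibitem{Nakiboglu} B.~Nakibo\u{g}lu, ``A simple derivation of the refined sphere packing bound under certain symmetry hypotheses,'' arXiv:1904.12780, 2019.

\bibitem{YMnep} E.-H. Yang and J.~Meng, ``Non-asymptotic equipartition properties for independent and identically distributed sources,'' arXiv:1204.3661, 2012.

\bibitem{AW} Y.~Altu\u{g} and A.~B. Wagner, ``Moderate deviations in channel coding,'' arXiv:1208.1924, 2012.

\bibitem{Shevtsova} I.~G. Shevtsova, ``An improvement of convergence rate estimates in the Lyapunov theorem,'' \emph{Doklady Math.}, vol.~82, no.~3, pp.~862--864, 2010.

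\bibitem{KS} V.~Korolev and I.~Shevtsova, ``An improvement of the Berry--Esseen inequality with applications to Poisson and mixed Poisson random sums,'' \emph{Scand. Actuar. J.}, no.~2, pp.~81--105, 2012.

\end{thebibliography}

\end{document}
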